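\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Convention}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\newcommand{\CS}{\mathrm{C}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dbc}{\mathrm{D}^{\mathrm{b}}_{\mathrm{c}}}
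\newcommand{\Dbh}{\mathrm{D}^{\mathrm{b}}_{\mathrm{h}}}
\newcommand{\cons}[1]{#1_{\mathrm{cons}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ax}[1]{\textup{\textbf{(#1)}}}

\title{Constructible supports via cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Gallauer's classification of constructible sheaves, holonomic $\cD$-modules and mixed Hodge modules by their supports.
Its main input is the vanishing of the cohomology of local systems in large degrees.
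We also show that the $\ell$-adic statement needs a hypothesis on the ground field, and that it holds for a non-empty variety exactly when it holds for the point.
\end{abstract}

\section{Introduction}

Constructible sheaves, holonomic $\cD$-modules and mixed Hodge modules on a variety~$X$ share a notion of support: a point lies outside $\Supp(M)$ if $M$ vanishes on some locally closed subset containing it.
Gallauer~\cite[Theorem~1.1]{Gal22} discovered that this is the universal support datum in the sense of Balmer~\cite{Bal05}.
We give a new proof of his theorem, in the following form.

\begin{thrm}\label{thm:main}
Let $X$ be a variety over a field~$k$, and let $\CS(X)$ be the bounded derived category of one of the following theories:
\begin{enumerate}[(a)]
\item constructible analytic sheaves with coefficients in any field, for $k\subseteq\CC$ algebraically closed;
\item constructible $\ell$-adic sheaves, for $k$ of finite rational $\ell$-adic cohomological dimension (Hypothesis~\ref{hyp:fin});
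\item holonomic $\cD$-modules, for $k$ of characteristic zero and $X$ embeddable in a smooth variety;
\item mixed Hodge modules, for $k=\CC$.
\end{enumerate}
Then $\Supp$ induces a homeomorphism
\[
\cons{X}\cong\Spc(\CS(X)),
\]
and a bijection between thick tensor ideals of $\CS(X)$ and open subsets of~$\cons{X}$.
\end{thrm}

The space $\cons{X}$ is the scheme $X$ with its constructible topology, and $\Spc$ is Balmer's spectrum.
We also recover the axiomatic version of the theorem~\cite[Theorem~4.8, Corollary~4.9]{Gal22}, from fewer axioms (Theorem~\ref{thm:classification} and Corollary~\ref{cor:spc}).
The application to reconstruction in~\cite[\S\,5]{Gal22} is not revisited.

\medskip
The substance of the theorem is \textbf{generic simplicity}: a generically non-zero object generates the unit ideal on a dense open subset.
In~\cite{Gal22} this is shown by identifying the category at the generic point with the derived category of a Tannakian category.
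That step uses comparison theorems of Beilinson~\cite{Bei87} and Nori~\cite{Nor02}, and Deligne's characterization of Tannakian categories~\cite{Del90}.
One then invokes~\cite[Theorem~2.4]{Gal21}, credited there to Rydh, whose proof passes through Tannakian duality and compact generation for algebraic stacks.

We use none of these results.
Let $M$ be a lisse complex on a connected regular variety, with top cohomology sheaf $A\neq0$ in degree zero.
The map $M\otimes A^\vee\to A\otimes A^\vee\to\one$ is onto on $\Hm^0$, so its cone $K$ lives in negative degrees.
The map $\one\to K^{\otimes n}$ is therefore zero as soon as $n$ exceeds the cohomological dimension of the variety.
It is also invertible modulo~$M$, so $M$ generates the unit ideal.

Deducing membership in an ideal from the tensor nilpotence of a map is a device of Hopkins~\cite{Hop87} and Thomason~\cite{Tho97}.
The closest argument we know of is that of Sparks~\cite[\S\,3]{Spa26}, who splits off the extremal piece of an object for a weight structure and then applies tensor nilpotence.
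Finite cohomological dimension also underlies~\cite{Gal21}, where it is that of a gerbe.
The noetherian induction that leads from generic simplicity to the theorem is Gallauer's, and we only shorten it.

\medskip
The hypothesis on the \textbf{ground field} in~(b) does not appear in~\cite{Gal22}.
It holds for separably closed fields, finitely generated fields and many others.
It cannot simply be dropped, because the statement for arbitrary fields is false.
The following complement says what is true in general.

\begin{thrm}\label{thm:field}
Let $X$ be a non-empty variety over any field $k$ in which $\ell$ is invertible.
For $\ell$-adic sheaves, the conclusion of Theorem~\ref{thm:main} holds for $X$ if and only if it holds for $\Spec(k)$.
It fails for $k=\bigcup_n\CC(\!(t_1)\!)\cdots(\!(t_n)\!)$.
\end{thrm}

Section~\ref{sec:systems} contains the axioms and the argument just sketched.
Section~\ref{sec:examples} applies it to the four theories, and Section~\ref{sec:support} completes the proof of Theorem~\ref{thm:main}.
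Theorem~\ref{thm:field} is proved in Section~\ref{sec:field}, on which nothing else depends.

\section{Constructible systems}\label{sec:systems}

\subsection{Definition and basic properties}

\begin{notn}
Schemes are noetherian and carry their reduced structure.
We fix a full subcategory $\cS$ of the schemes over some base, closed under passage to locally closed subschemes.

We abbreviate `essentially small tensor triangulated category' to \emph{tt-category} and `thick tensor ideal' to \emph{tt-ideal}.
The tt-ideal generated by $M$ is written $\langle M\rangle$, and $M$ is a \emph{generator} if $\one\in\langle M\rangle$.
Exact tensor functors preserve generators, since preimages of tt-ideals are tt-ideals.
A non-zero tt-category is \emph{simple} if all its non-zero objects are generators.
\end{notn}

\begin{defn}\label{def:system}
A \emph{generically simple system} on $\cS$ is a contravariant pseudo-functor $\CS$ from $\cS$ to tt-categories with the two properties below.
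Pullback is written $f^*M$, or $M|_V$ for a subscheme~$V$.
\begin{itemize}
\item \ax{Loc} Let $j:U\to X$ be an open immersion with closed complement $i:Z\to X$.
Then $j^*$ has a fully faithful left adjoint $j_!$, and $i^*$ has a fully faithful right adjoint~$i_*$.
Moreover $j^*i_*=0$ and $i^*j_!=0$, and each $M\in\CS(X)$ sits in an exact triangle
\[
j_!j^*M\to M\to i_*i^*M\to^+.
\]
\item \ax{Gen} If $X\neq\emptyset$ then $\CS(X)\neq0$.
For all $M\in\CS(X)$ and $x\in X$, there is a locally closed $V\ni x$ such that $M|_V$ is zero or a generator.
\end{itemize}
\end{defn}

\begin{rmk}\label{rmk:compare}
The generically simple constructible systems of~\cite[Definitions~2.3, 2.13]{Gal22} satisfy these axioms.
Indeed, \ax{Loc} is part of a recollement \cite[\S\,1.4.3]{BBD82}, \cite[Proposition~4.13.1]{Kra10}.
In place of \ax{Gen}, Gallauer asks that the filtered colimit $\CS(x)$ of the $\CS(V)$, for $V\ni x$ locally closed, be simple.
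This forces $\CS(X)\neq0$.
If $M$ vanishes in $\CS(x)$, it vanishes on some~$V$.
Otherwise $\one$ is obtained from $M$ in $\CS(x)$ by finitely many shifts, cones, retracts and tensor products with other objects.
These finitely many data are defined over some $V$, and then $M|_V$ is a generator.
His remaining axiom \ax{Lisse} will not be needed.
\end{rmk}

\begin{lem}\label{lem:extension}
Assume \ax{Loc}.
Let $j:V\to Z$ be an open and $i:Z\to X$ a closed immersion, and put $e=i_*j_!:\CS(V)\to\CS(X)$.
\begin{enumerate}[(a)]
\item The object $e(A)$ restricts to $A$ on $V$, and to zero on $Z\setminus V$ and on $X\setminus Z$.
\item If $M\in\CS(X)$ and $M|_V$ is a generator, then $e(A)\in\langle M\rangle$ for all $A\in\CS(V)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part~(a) is immediate from \ax{Loc}.
If $P\in\CS(X)$ vanishes on $X\setminus Z$ and on $Z\setminus V$, then two applications of the triangle in \ax{Loc} give $P\cong e(P|_V)$.
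In particular $M\otimes e(A)\cong e(M|_V\otimes A)$.
Hence the tt-ideal
\[
\{B\in\CS(V)\mid e(B\otimes A)\in\langle M\rangle\text{ for all }A\in\CS(V)\}
\]
contains $M|_V$, and so it contains~$\one$.
\end{proof}

\subsection{A criterion for simplicity}

\begin{prop}\label{prop:key}
Let $\cL$ be a tt-category with a bounded t-structure whose heart $\cA$ satisfies:
\begin{itemize}
\item \ax{Tens} $\cA$ contains $\one$ and is closed under tensor products.
\item \ax{Ev} For each non-zero $A\in\cA$ there are $B\in\cA$ and an epimorphism $A\otimes B\to\one$.
\item \ax{Van} There is $d\geq0$ such that $\Hom_{\cL}(\one,A[n])=0$ for all $A\in\cA$ and $n>d$.
\end{itemize}
Then every non-zero object of $\cL$ is a generator.
\end{prop}
\begin{proof}
The objects of $\cL^{\leq a}$ are the iterated extensions of objects $A[n]$ with $A\in\cA$ and $n\geq-a$.
So \ax{Tens} gives $\cL^{\leq a}\otimes\cL^{\leq b}\subseteq\cL^{\leq a+b}$, and \ax{Van} gives $\Hom(\one,\cL^{\leq-d-1})=0$.

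Let $M\neq0$.
After a shift, $M\in\cL^{\leq0}$ and $A=\Hm^0(M)\neq0$.
Choose $B$ as in \ax{Ev} and complete the composite $u:M\otimes B\to A\otimes B\to\one$ to an exact triangle
\[
M\otimes B\xrightarrow{\ u\ }\one\xrightarrow{\ \xi\ }K\to^+.
\]
The fiber $(\tau^{\leq-1}M)\otimes B$ of $M\otimes B\to A\otimes B$ lies in $\cL^{\leq-1}$, so $\Hm^0(u)$ is an epimorphism.
As $M\otimes B\in\cL^{\leq0}$, it follows that $K\in\cL^{\leq-1}$.
Thus $K^{\otimes n}\in\cL^{\leq-n}$, and $\xi^{\otimes n}:\one\to K^{\otimes n}$ is zero for $n=d+1$.

On the other hand, $\xi^{\otimes n}$ is the composite of the maps $\xi\otimes K^{\otimes r}$ for $0\leq r<n$, whose cones $M\otimes B\otimes K^{\otimes r}[1]$ lie in $\langle M\rangle$.
By the octahedral axiom, $\langle M\rangle$ contains $\cone(\xi^{\otimes n})\cong K^{\otimes n}\oplus\one[1]$.
Therefore it contains~$\one$.
\end{proof}

\section{Examples}\label{sec:examples}

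A \emph{variety} is a separated scheme of finite type over~$k$.
In each theory below, the tensor product, the pullbacks and \ax{Loc} belong to the standard formalism, for which we give references.
What has to be proved is \ax{Gen}.

\begin{notn}\label{notn:lisse}
In this section $V$ is a connected regular variety of dimension~$m$, with structure map $a:V\to\Spec(k)$.
Each theory has a non-zero full tt-subcategory $\cL(V)\subseteq\CS(V)$ of \emph{lisse} objects.
Given $M\in\CS(X)$ and $x\in X$, the restriction of $M$ to a small enough regular dense open $V\subseteq\overline{\{x\}}$ is lisse.
A generator of $\cL(V)$ is a generator of $\CS(V)$.
So \ax{Gen} follows once the three conditions of Proposition~\ref{prop:key} are checked for~$\cL(V)$.
\end{notn}

\subsection{Constructible analytic sheaves}

Let $k\subseteq\CC$ be algebraically closed and let $\EE$ be any field.
The category $\Dbc(X;\EE)$ consists of the bounded complexes of sheaves of $\EE$-vector spaces on $X(\CC)$ whose cohomology is constructible for a stratification defined over~$k$.
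For \ax{Loc} see~\cite[\S\,1.4]{BBD82}.
A complex is lisse if its cohomology sheaves are local systems.

\begin{prop}\label{prop:analytic}
Constructible analytic sheaves form a generically simple system.
\end{prop}
\begin{proof}
The heart of the standard t-structure on $\cL(V)$ is the category of local systems of finite rank, so \ax{Tens} holds.
Since $k$ is algebraically closed, $V(\CC)$ is a connected manifold, of real dimension~$2m$.
A local system $A\neq0$ thus has no zero stalk, and the evaluation $A\otimes A^\vee\to\one$ is onto.
Finally, $\Hom(\one,A[n])=\Hm^n(V(\CC),A)$ vanishes for $n>2m$ \cite[Proposition~3.2.2]{KS90}.
\end{proof}

\subsection{Constructible \'etale sheaves}\label{sec:etale}

Let $\ell$ be a prime invertible in $k$, and let $\EE$ be $\bar{\QQ}_\ell$ or a finite extension of~$\QQ_\ell$.
For $\Dbc(X;\EE)$ and its operations see \cite{Eke90} and \cite[\S\,6]{BS15}.
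A complex is lisse if its cohomology sheaves are.
Sheaves on $\Spec(k)$ are finite dimensional continuous representations $W$ of the absolute Galois group $G_k$, and $\Hom(\one,W[n])=\Hm^n_{\mathrm{cont}}(G_k,W)$ \cite[\S\,4.3]{BS15}.

\begin{hyp}\label{hyp:fin}
There is $c\geq 0$ such that $\Hm^n_{\mathrm{cont}}(G_k,W)=0$ for all such $W$ and all $n>c$.
\end{hyp}

This holds if an open subgroup $H\subseteq G_k$ has finite $\ell$-cohomological dimension.
Indeed, restriction to $H$ is injective on cohomology, and the Milnor sequence for a lattice in $W$ shows that $c=\mathrm{cd}_\ell(H)+1$ will do.
Examples are the fields of finite transcendence degree over a prime, separably closed, real closed or $p$-adic field.

\begin{prop}\label{prop:etale}
Under Hypothesis~\ref{hyp:fin}, constructible $\ell$-adic sheaves form a generically simple system.
\end{prop}
\begin{proof}
The heart of $\cL(V)$ consists of the finite dimensional continuous representations of $\pi_1(V)$.
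This gives \ax{Tens}, and \ax{Ev} with $B=A^\vee$.
The complex $a_*A$ has cohomology $\Hm^*(V_{\bar k},A)$, which lies in degrees $[0,2m]$ \cite[X, Corollaire~4.3]{SGA4}.
Hence $\Hom(\one,A[n])=\Hom(\one,a_*A[n])$ vanishes for $n>2m+c$.
\end{proof}

\subsection{Holonomic \texorpdfstring{$\cD$}{D}-modules}

Let $k$ have characteristic zero, and let $\cS$ consist of the subvarieties of a smooth variety.
We write $\Dbh(\cD_X)$ for the bounded complexes with holonomic cohomology \cite[VI--VII]{Bor87}, \cite[Chapters~1--3]{HTT08}.
For singular $X$ this means the complexes supported on $X$ in a smooth variety containing $X$ as a closed subset.
The operations $f^*$ and $\otimes$ are the conjugates of $f^!$ and $\otimes^!$ under Verdier duality $\DD$, and on $V$ one has $\otimes^!=\otimes^{\mathbf{L}}_{\cO_V}[-m]$.
The axiom \ax{Loc} is Kashiwara's equivalence together with the dual of the local cohomology triangle.

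A complex on $V$ is lisse if its cohomology modules are vector bundles with integrable connection.
Every holonomic module is of this kind on a dense open subset \cite[Proposition~3.1.6]{HTT08}.

\begin{prop}\label{prop:dmod}
Holonomic $\cD$-modules form a generically simple system.
\end{prop}
\begin{proof}
The anti-equivalence $M\mapsto\DD(M)[-m]$ of $\cL(V)$ takes $\otimes$ to $\otimes^{\mathbf{L}}_{\cO_V}$ and $\one$ to $\cO_V$.
It therefore matches the generators for the two tensor structures, and we may work with the second.
For the standard t-structure, \ax{Tens} is then clear.
A non-zero bundle $A$ has positive rank everywhere, so the horizontal map $A\otimes_{\cO_V}A^\vee\to\cO_V$ is onto.
By the Spencer resolution of $\cO_V$, the group $\Hom(\cO_V,A[n])$ is the Zariski hypercohomology $\Hm^n(V,\Omega_V^\bullet\otimes A)$.
This vanishes for $n>2m$, because the complex lies in degrees $[0,m]$ and $V$ is noetherian of dimension~$m$.
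\end{proof}

\subsection{Mixed Hodge modules}

Let $k=\CC$.
Saito's categories $\Db\mathrm{MHM}(X)$ carry the six operations, satisfy \ax{Loc}, and have a conservative functor $\mathrm{rat}$ to $\Dbc(X;\QQ)$ which commutes with the operations \cite[Theorem~0.1, \S\,4]{Sai90}.
An object is lisse if its image under $\mathrm{rat}$ is.

\begin{prop}\label{prop:mhm}
Mixed Hodge modules form a generically simple system.
\end{prop}
\begin{proof}
The standard t-structure restricts to $\cL(V)$.
Shift it by $m$, so that $\mathrm{rat}$ takes its heart to local systems in degree zero.
The heart is then the category of admissible variations of mixed Hodge structure \cite[Theorem~3.27 and p.~313]{Sai90}, with its usual tensor product and duals.
This gives \ax{Tens}, and \ax{Ev} with $B=A^\vee$.
Applying $\mathrm{rat}$ shows that the complex $a_*A$ of graded-polarizable mixed Hodge structures has cohomology in degrees $[0,2m]$.
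The groups $\mathrm{Ext}^{n}$ between such structures vanish for $n\geq2$ \cite{Bei86}.
So $\Hom(\one,A[n])=\Hom(\one,a_*A[n])$ vanishes for $n>2m+1$.
\end{proof}

\begin{rmk}
The further examples of~\cite[\S\,3]{Gal22} are covered too.
The conditions of Proposition~\ref{prop:key} pass from $\cL(V)$ to any full tt-subcategory that is stable under truncation and under $A\mapsto A^\vee$ on the heart.
This applies to sheaves of geometric origin and to regular holonomic $\cD$-modules.
Constructible motivic sheaves satisfy \ax{Loc}, and their category $\CS(x)$ is that of motives over the residue field \cite[\S\,8, Corollaire~3.22]{Ayo14}.
If the latter is assumed simple, as in~\cite{Gal22}, then \ax{Gen} holds by Remark~\ref{rmk:compare}.
\end{rmk}

\section{Support theory}\label{sec:support}

Throughout this section $\CS$ is a generically simple system and $X\in\cS$.
The open subsets of $\cons{X}$ are the unions of locally closed subsets of~$X$.
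This space is compact \cite[Theorem~1]{Hoc69}, so its clopen subsets are exactly the constructible ones.

\subsection{The support of an object}

\begin{defn}
For $x\in X$, let $\cP_x\subseteq\CS(X)$ be the tt-ideal of objects that vanish on some locally closed $V\ni x$.
Put $\Supp(M)=\{x\in X\mid M\notin\cP_x\}$.
The support of a tt-ideal is the union of the supports of its objects.
\end{defn}

\begin{lem}\label{lem:support}
\begin{enumerate}[(a)]
\item We have $x\in\Supp(M)$ if and only if $M|_V$ is a generator for some locally closed $V\ni x$.
\item Each $\cP_x$ is prime, and $\Supp(f^*M)=f^{-1}\Supp(M)$ for every $f:Y\to X$ in~$\cS$.
\item The supports of objects of $\CS(X)$ are exactly the constructible subsets of~$X$.
\end{enumerate}
\end{lem}
\begin{proof}
If $M|_V$ is a generator and $M|_W=0$, then $\CS(V\cap W)=0$ and so $V\cap W=\emptyset$.
Together with \ax{Gen} this proves~(a).
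Part~(b) follows, because $\one$ is a generator, a tensor product of generators is a generator, and pullbacks preserve both generators and zero objects.

By~(a) and the definition, $\Supp(M)$ and its complement are both open in $\cons{X}$.
So $\Supp(M)$ is constructible.
Conversely, a locally closed $V$ is the support of the object $\one_V:=e(\one)$ of Lemma~\ref{lem:extension}, with $Z=\overline{V}$.
Finite unions are realized by direct sums.
\end{proof}

\subsection{Classification}

\begin{thrm}\label{thm:classification}
The map $\cI\mapsto\Supp(\cI)$ is an inclusion-preserving bijection from the tt-ideals of $\CS(X)$ to the open subsets of $\cons{X}$.
Its inverse is $S\mapsto\cI_S:=\{M\mid\Supp(M)\subseteq S\}$.
\end{thrm}

\begin{cor}\label{cor:spc}
The map $x\mapsto\cP_x$ is a homeomorphism $\cons{X}\to\Spc(\CS(X))$, natural in $X\in\cS$, which carries $\Supp(M)$ to $\supp(M)$.
\end{cor}

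Recall that $\Spc$ is the set of prime tt-ideals, and that the sets $\supp(M)=\{\cP\mid M\notin\cP\}$ form a basis of closed subsets.
The pair $(\Spc,\supp)$ is the universal support datum \cite[Theorem~3.2]{Bal05}.
In view of Propositions~\ref{prop:analytic}, \ref{prop:etale}, \ref{prop:dmod} and~\ref{prop:mhm}, these two statements contain Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:spc}]
Let $\cP$ be prime.
By the theorem, $\cP=\cI_S$ for some $S\neq X$.
Suppose that two distinct points $x,y$ lie outside $S$, and choose a Zariski open $U$ containing exactly one of them.
Then $\one_U\otimes\one_{X\setminus U}$ has empty support and so lies in $\cP$, although neither factor does.
This is impossible, so $S=X\setminus\{x\}$ and $\cP=\cP_x$ for some~$x$.
The objects $\one_U$ also show that $\cP_x\neq\cP_y$ for $x\neq y$.

The map is thus bijective, and it carries $\Supp(M)$ to $\supp(M)$ by definition.
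By Lemma~\ref{lem:support}(c) it matches bases of closed subsets.
Naturality is Lemma~\ref{lem:support}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Lemma~\ref{lem:support}(c), the support of a tt-ideal is open, and for $S$ open the tt-ideal $\cI_S=\bigcap_{x\notin S}\cP_x$ has support~$S$.
It remains to show that $\Supp(N)\subseteq\Supp(\cI)$ implies $N\in\cI$.
For $i:Z\to X$ closed put $N_Z=i_*i^*N$.
We prove $N_Z\in\cI$ by noetherian induction, starting from $N_\emptyset=0$.

Let $x$ be a generic point of~$Z$.
Every locally closed subset containing $x$ contains an open neighborhood of $x$ in~$Z$.
If $x\notin\Supp(N)$, there is thus such a neighborhood $V$ with $N|_V=0$.
Otherwise $x\in\Supp(M)$ for some $M\in\cI$, and by Lemma~\ref{lem:support}(a) we can choose $V$ so that $M|_V$ is a generator.
In both cases $e(N|_V)\in\cI$, by Lemma~\ref{lem:extension}(b).
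Now \ax{Loc} provides an exact triangle
\[
e(N|_V)\to N_Z\to N_{Z\setminus V}\to^+,
\]
whose third term lies in $\cI$ by induction.
Hence $N_Z\in\cI$.
\end{proof}

\section{The ground field}\label{sec:field}

We now prove Theorem~\ref{thm:field}.
Keep the notation of Section~\ref{sec:etale}, drop Hypothesis~\ref{hyp:fin}, and put $\cT=\Dbc(\Spec(k);\EE)$.
For $\Spec(k)$, the conclusion of Theorem~\ref{thm:main} says that $\cT$ is simple.

We use two elementary facts about a morphism $\eta$ in a tt-category \cite[Propositions~2.12, 2.13]{Bal10}.
The objects $Y$ with $\eta^{\otimes n}\otimes Y=0$ for some $n$ form a tt-ideal $\mathrm{Nil}(\eta)$.
If the source and target of $\eta$ are invertible, then $\cone(\eta)\in\mathrm{Nil}(\eta)$.

\subsection{A counterexample}

\begin{prop}\label{prop:counter}
For $k=\bigcup_n\CC(\!(t_1)\!)\cdots(\!(t_n)\!)$, the tt-category $\cT$ is not simple, and its spectrum has more than one point.
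\end{prop}
\begin{proof}
By Puiseux's theorem and Kummer theory, the $n$th field in the union has absolute Galois group $\hat{\ZZ}^n$, and $G_k=\prod_{i\geq1}\hat{\ZZ}$.
Let $x_i:G_k\to\ZZ_\ell$ be the $i$th coordinate.
The function
\[
(g,h)\longmapsto\sum_{i\geq1}\ell^i\,x_{2i-1}(g)\,x_{2i}(h)
\]
is continuous and biadditive, so it defines a class $\gamma\in\Hm^2_{\mathrm{cont}}(G_k,\EE)$.
The subgroup $\hat{\ZZ}^{2n}$ formed by the first $2n$ factors has as cohomology the exterior algebra on $x_1,\dots,x_{2n}$.
There $\gamma^n$ restricts to
\[
n!\,\ell^{n(n+1)/2}\,x_1\cup\dots\cup x_{2n}\neq0.
\]
So no tensor power of $\gamma:\one\to\one[2]$ vanishes, and $\mathrm{Nil}(\gamma)$ is a proper tt-ideal.
It contains $\cone(\gamma)$, which is non-zero as $\one\not\cong\one[2]$.
A proper tt-ideal lies in a prime \cite[Proposition~2.3]{Bal05}, so $\cT$ has a prime other than the kernel $0$ of the stalk functor.
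\end{proof}

\begin{rmk}
Thus \cite[Proposition~3.7]{Gal22} does not hold for all fields.
Its proof extends Beilinson's equivalence with the derived category of the heart to fields that are not algebraically closed.
By~\cite[Theorem~2.4]{Gal21}, that equivalence must fail for the field above.
\end{rmk}

\subsection{Reduction to the point}

The next lemma is an instance of the nilpotence phenomenon that Hyslop~\cite{Hys26} establishes for Schur-finite categories.
We give a direct proof, which like his relies on Schur functors.

\begin{lem}\label{lem:nil}
If $\cT$ is simple, then every morphism $\eta:\one\to L$ with $L\in\cT^{\leq-1}$ is tensor nilpotent.
\end{lem}
\begin{proof}
It suffices to find a non-zero object in $\mathrm{Nil}(\eta)$.
Form an exact triangle $\one\xrightarrow{\eta}L\xrightarrow{\pi}Q\xrightarrow{\delta}\one[1]$.
The total cohomology of the geometric stalk is a conservative tensor functor from $\cT$ to super vector spaces.
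If $L$ has dimension $(p|q)$ under this functor, then $Q$ has dimension $(p|q+1)$.

Put $r=q+1$ and $n=pr$.
Let $\lambda$ and $\mu$ be the rectangular partitions with $p$ and $p+1$ rows of length~$r$, and let $\epsilon_\lambda\in\QQ[S_n]$ and $\epsilon_\mu\in\QQ[S_{r+n}]$ be their central idempotents.
The idempotent of a partition $\nu$ kills the $|\nu|$th tensor power of a space of dimension $(s|t)$ if and only if $\nu_{s+1}>t$ \cite[Corollaire~1.9]{Del02}.
Idempotents split in $\cT$, as it has a bounded t-structure~\cite{LC07}.
Hence $\epsilon_\mu$ is zero on $L^{\otimes(r+n)}$, while the image $Y$ of $\epsilon_\lambda$ on $Q^{\otimes n}$ is non-zero.

Expand the identity
\[
(\id_{L^{\otimes r}}\otimes\,\pi^{\otimes n})\circ\epsilon_\mu\circ(\eta^{\otimes r}\otimes\id_{L^{\otimes n}})=0
\]
as a sum over permutations, with coefficients proportional to the character~$\chi_\mu$.
Since $\pi\eta=0$, only the $(\sigma,\tau)\in S_r\times S_n$ contribute, and their terms are $\eta^{\otimes r}\otimes(\tau\circ\pi^{\otimes n})$.
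The only horizontal strip of size $r$ that can be removed from $\mu$ is its last row.
So Pieri's rule gives $\sum_{\sigma}\chi_\mu(\sigma,\tau)=r!\,\chi_\lambda(\tau)$, and we obtain
\[
(\eta^{\otimes r}\otimes\epsilon_\lambda)\circ\pi^{\otimes n}=0.
\]
A morphism $h$ with $h\circ(\id\otimes\,\pi\otimes\id)=0$ factors through $\id\otimes\,\delta\otimes\id$.
It then satisfies $\eta\otimes h=0$, because $\eta\otimes\delta\cong\eta[1]\circ\delta=0$.
Removing the $n$ factors $\pi$ one at a time in this way gives $\eta^{\otimes(n+r)}\otimes\epsilon_\lambda=0$.
That is, $Y\in\mathrm{Nil}(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Suppose $\cT$ is simple, and let $V$ be as in Convention~\ref{notn:lisse}.
The conditions \ax{Tens} and \ax{Ev} hold for $\cL(V)$ over any field.
In Proposition~\ref{prop:key}, \ax{Van} served only to make $\xi:\one\to K$ tensor nilpotent, where $K\in\cL(V)^{\leq-1}$.
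Now $L=a_*(K^{\otimes(2m+1)})$ lies in $\cT^{\leq-1}$, and $\xi^{\otimes(2m+1)}$ factors through $a^*\eta$, where $\eta:\one\to L$ is its adjoint.
So $\xi$ is tensor nilpotent by Lemma~\ref{lem:nil}.
Hence \ax{Gen} holds, and Section~\ref{sec:support} applies to every $k$-variety.

Conversely, suppose the conclusion of Theorem~\ref{thm:main} holds for $X$, and let $0\neq M\in\cT$.
The pullback of $M$ to $X$ has full support, so it lies in no prime and is a generator.
Restricting to a closed point, we find a finite extension $b:\Spec(k')\to\Spec(k)$ such that $b^*M$ is a generator.
The projection formula gives $b_*\one\in\langle M\rangle$, exactly as in Lemma~\ref{lem:extension}(b).
But $b_*\one$ is a non-zero permutation representation in characteristic zero, so it has $\one$ as a direct summand.
Thus $\cT$ is simple.

The last assertion of the theorem is Proposition~\ref{prop:counter}.
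\end{proof}

\end{document}
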